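\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphlemma}{Lemma}
\renewcommand{\thealphlemma}{\Alph{alphlemma}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\KG{\operatorname{KG}}
\def\SG{\operatorname{SG}}
\def\alt{\operatorname{alt}}
\def\salt{\operatorname{salt}}
\def\HH{\mathcal{H}}
\def\UU{\mathcal{U}}
\def\PP{\mathcal{P}}
\def\TT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}

\title{Sharper Bounds for the Chromatic Number of Random Kneser Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alishahi and Hajiabolhassan [{\it Chromatic number of random Kneser hypergraphs}] gave a condition under which an alternation bound for the chromatic number holds in the random general Kneser hypergraph $\KG^r(\HH)(\rho)$. Their condition has a term that is linear in the number $n$ of vertices of $\HH$. We replace this term by a logarithmic one, for every $\HH$ and every $r$. The new condition is optimal up to a constant factor for graphs, and for fixed $r\geq3$ when the number of colors is at least $\exp((\ln n)^{1-1/r})$.

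Also, for fixed $r\geq 3$ and $k\geq2$ and every $\rho\leq 1/2$, we determine the order of $n-(r-1)\chi(\KG^r_{n,k}(\rho))$. For fixed $\rho$ it is $(\ln n)^{1/(r(k-1))}$, which closes the gap between the bounds of Kupavskii and of Kiselev and Kupavskii.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We write $[n]=\{1,\ldots,n\}$, and $\binom Wk$ for the family of $k$-subsets of a set $W$. The edges of a hypergraph $\HH$ are distinct nonempty sets, and $\HH[M]$ is the subhypergraph induced by $M$. A set of vertices is {\it independent} if it contains no edge, and a coloring is {\it proper} if its color classes are independent. For $r\geq 2$, the {\it general Kneser hypergraph} $\KG^r(\HH)$ has the edges of $\HH$ as vertices, and any $r$ pairwise disjoint ones form an edge. Taking $\HH=([n],\binom{[n]}k)$ gives the Kneser hypergraph $\KG^r_{n,k}$. We omit the superscript when $r=2$.

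Lov\'asz~\cite{Lo} (for $r=2$) and Alon, Frankl and Lov\'asz~\cite{AFL} proved that $\chi(\KG^r_{n,k})=\lceil\frac{n-r(k-1)}{r-1}\rceil$ for $n\geq rk$. Dol'nikov~\cite{Do} and K\v r\'\i\v z~\cite{Kr} extended the lower bound to arbitrary $\HH$. Alishahi and Hajiabolhassan~\cite{AH15} strengthened it by means of the following parameter.

Let $\Z_r=\{\omega^1,\ldots,\omega^r\}$ be the cyclic group of order $r$. The {\it parts} of $X=(x_1,\ldots,x_n)\in(\Z_r\cup\{0\})^n$ are the sets $X^j=\{i: x_i=\omega^j\}$, and $X\subseteq Y$ means that $X^j\subseteq Y^j$ for all $j$. The {\it word} of $X$ is the sequence of its nonzero entries. A word is {\it alternating} if consecutive letters differ, and $\alt(X)$ is the largest length of an alternating subsequence of the word of $X$. Given a bijection $\sigma:[n]\to V(\HH)$, let $\alt_r(\HH,\sigma,q)$ be the largest $\alt(X)$ such that each $\sigma(X^j)$ contains fewer than $q$ edges of $\HH$. Its minimum over $\sigma$ is $\alt_r(\HH,q)$. The bound of~\cite{AH15} is
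\begin{equation}\label{eq:AH}
\chi(\KG^r(\HH))\geq \frac{n-\alt_r(\HH,1)}{r-1}.
\end{equation}

\subsection{\bf Random Kneser Hypergraphs.}
For $0<\rho\leq1$, the random hypergraph $\KG^r(\HH)(\rho)$ keeps every vertex of $\KG^r(\HH)$, and keeps each edge independently with probability $\rho$. An event holds {\it almost surely} (a.s.) if its probability tends to $1$ as $n\to\infty$. Kupavskii~\cite{Ku16} began the study of the chromatic number of random Kneser graphs. Alishahi and Hajiabolhassan then proved the following random version of~\eqref{eq:AH}.

\begin{alphtheorem}{\rm\cite{AH}}\label{thm:A}
Let $\HH$ have $n$ vertices, let $r,d\geq2$, $q\geq1$ and $\rho$ be functions of $n$, and put $t=\lceil q/(d-1)\rceil$. If
$n\ln(r+1)+rt(1+\ln(d-1))-\rho t^r\to-\infty$, then a.s.
\begin{equation}\label{eq:goal}
\chi(\KG^r(\HH)(\rho))\geq\min\left\{\frac{n-\alt_r(\HH,q)}{r-1},\,d\right\}.
\end{equation}
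\end{alphtheorem}

Better bounds were later found for $\KG^r_{n,k}$ and its stable subhypergraphs~\cite{Ku18,KK}. As noted in~\cite{Ku18}, the method there does not cover all general Kneser hypergraphs, and we know of no improvement of Theorem~\ref{thm:A} in its full generality. Our first result gives one. Put
\[
\tau_1=\left(\frac{\ln d}{\rho}\right)^{\frac1{r-1}}\qquad\text{and}\qquad \tau_2=\left(\frac{\ln (2n/d)}{\rho}\right)^{\frac1{r}}.
\]

\begin{theorem}\label{thm:main}
Let $\HH$ be a hypergraph with $n$ vertices, let $r\geq 2$, $q\geq1$ and $2\leq d\leq n$ be integers, and let $0<\rho\leq 1$. Put $t=q/(d-1)$. Then \eqref{eq:goal} fails with probability at most
\begin{equation}\label{eq:prob}
\exp\left((d-1)\left[(r-1)\ln\frac{r^8n}{d-1}+rt\ln(d-1)-\rho t^r\right]\right).
\end{equation}
In particular, if $t\geq 8(\tau_1+\tau_2)$, then \eqref{eq:goal} holds with probability at least $1-1/n$.
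\end{theorem}

For fixed $r$, the hypothesis of Theorem~\ref{thm:A} forces $t\geq n^{1/r}$, so the rounding of $t$ there is immaterial. Thus Theorem~\ref{thm:main} replaces the term $n\ln(r+1)$ by $O(\ln(2n/d))$. For instance, when $r$, $d$ and $\rho$ are fixed, $q$ of order $(\ln n)^{1/r}$ suffices, in place of $n^{1/r}$. The next theorem shows that there is little room for further improvement.

\begin{theorem}\label{thm:opt}
For every $r\geq2$ there is an $\varepsilon>0$ with the following property. Let $3\leq d\leq q$, $n\geq 20rq$, $0<\rho\leq1/2$ and $t=q/(d-1)$. Suppose that $t\leq\varepsilon\tau_1$, or that $r=2$ and $t\leq\varepsilon(\tau_1+\tau_2)$. Then there is a hypergraph $\HH$ with $n$ vertices for which \eqref{eq:goal} fails with probability at least $1/2$.
\end{theorem}

So, in this range, the condition $t\geq8(\tau_1+\tau_2)$ is optimal up to a constant factor for graphs. The same is true for fixed $r\geq3$ whenever $\tau_2=O(\tau_1)$, and in particular when $d\geq\exp((\ln n)^{1-1/r})$. For $r\geq3$ and smaller $d$, we have not been able to decide whether $\tau_2$ is needed.

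We next consider $\KG^r_{n,k}(\rho)$ with $k$ fixed. For $r=2$ and $\rho=1/2$, Kiselev and Kupavskii~\cite{KK} found the order of $n-\chi$. For $r\geq 3$, the best known bounds are the following. The upper bound is from~\cite{Ku18} and the lower bound is from~\cite{KK}.

\begin{alphtheorem}\label{thm:B}
For fixed $r\geq3$ and $k\geq 2$, and $\beta=r(k-1)-\frac{2r-1}{r-1}$, we a.s. have
\[
\Omega\big((\ln n)^{\frac1{r(k-1)}}\big)\leq n-(r-1)\chi(\KG^r_{n,k}(1/2))\leq O\big((\ln n)^{\frac1\beta}\big).
\]
\end{alphtheorem}

We show that the lower bound gives the true order, and we determine the order for all smaller $\rho$ as well.

\begin{theorem}\label{thm:kneser}
Fix $r\geq3$ and $k\geq2$. Let $\rho=\rho(n)\in(0,1/2]$ and put
\[
L=\left(\frac{\ln n}{\rho}\right)^{\frac1{r(k-1)}}+\left(\frac{\ln(1/\rho)}{\rho}\right)^{\frac1{(r-1)(k-1)}}.
\]
Then a.s. $n-(r-1)\chi(\KG^r_{n,k}(\rho))=\Theta(\min\{n,L\})$, with constants depending only on $r$ and $k$.
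\end{theorem}

\subsection{\bf Colorings With Many Monochromatic Edges.}
Let $K^r_{q,\ldots,q}$ be the complete $r$-partite $r$-uniform hypergraph with parts of size $q$. Theorem~\ref{thm:main} is derived from a deterministic statement.

\begin{theorem}\label{thm:det}
Let $\HH$ have $n$ vertices, and let $r\geq2$ and $q,C\geq1$ be integers with $n-\alt_r(\HH,q)>(r-1)C$. Then $\KG^r(\HH)$ contains a family of at most $(r^8n/C)^{(r-1)C}$ copies of $K^r_{q,\ldots,q}$ such that, in every $C$-coloring of $\KG^r(\HH)$, one of these copies has at least $q^r/C^{r-1}$ monochromatic edges.
\end{theorem}

The argument in~\cite{AH} uses a family of up to $(r+1)^n$ copies. It follows only the most popular color of each part, and so finds about $q^r/C^r$ monochromatic edges. We shrink the family by restricting to a small set of sign vectors. We gain a factor $C$ in the number of edges by equalizing whole color distributions, in the spirit of Alon's necklace splitting theorem~\cite{Al}. Haviv~\cite{Ha} has used such consensus divisions to reprove the bounds of~\cite{AFL,Kr}. For $q=1$, Theorem~\ref{thm:det} says that~\eqref{eq:AH} is witnessed by a subhypergraph whose number of edges is polynomial in $n$, when $r$ and $C$ are fixed.\\

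\noindent{\bf Plan.} Section~\ref{tools} contains the lemmas, and Section~\ref{proofs} the proofs of Theorems~\ref{thm:main}--\ref{thm:det}. Section~\ref{SG} gives a variant of Theorem~\ref{thm:main} for graphs and applies it to Schrijver graphs.

\section{Tools}\label{tools}
\subsection{\bf General Kneser Hypergraphs}
Let $p$ be a prime. All cohomology has coefficients in $\mathbb F_p$. The {\it steps} of a word $(y_0,\ldots,y_j)$ over $\Z_p$ are the integers $g_1,\ldots,g_j\in\{0,\ldots,p-1\}$ with $y_i=\omega^{g_i}y_{i-1}$. The words over $\Z_p$ are the simplices of the bar complex $E\Z_p$. On this complex consider the invariant cocycles
\[
u(y_0,y_1)=g_1,\qquad v(y_0,y_1,y_2)=\begin{cases}1&\text{if } g_1+g_2\geq p,\\0&\text{otherwise.}\end{cases}
\]
Here $v$ represents the Bockstein of $u$. Put $w_{2i}=v^i$ and $w_{2i+1}=v^iu$. For a free $\Z_p$-space $Y$, let $w_j(Y)\in H^j(Y/\Z_p)$ be the pullback of the class of $w_j$ under the classifying map. These classes are natural under equivariant maps. We use the following standard facts.

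\begin{alphlemma}{\rm(see \cite[Sections 1.B and 3.E]{Hat})}\label{lem:A}
The class of $w_j$ in $H^j(\Z_p)$ is nonzero for all $j$, and hence $w_j(Y)\neq0$ if $Y$ is a $(j-1)$-connected free $\Z_p$-complex. If $j$ is even or $p=2$, then $w_i(Y)w_j(Y)=w_{i+j}(Y)$.
\end{alphlemma}

The next lemma is a Borsuk--Ulam type theorem for a small set of sign vectors, all of which are nearly alternating.

\begin{lemma}\label{lem:BU}
Let $p$ be a prime, $n\geq2$ and $0\leq D<n$, where $D$ is even if $p$ is odd. There is a $\Z_p$-invariant set $\PP\subseteq(\Z_p\cup\{0\})^n$ with the following properties.
\begin{itemize}
\item[\rm(a)] $\alt(X)\geq n-D$ for every $X\in\PP$.
\item[\rm(b)] If $X\subseteq Y\subseteq Z$ and $X,Z\in\PP$, then $Y\in\PP$.
\item[\rm(c)] $|\PP|\leq\binom nD(p+1)^Dp^{2D+2}$.
\item[\rm(d)] Let $R$ be a $D$-dimensional real representation of $\Z_p$ with no nonzero fixed vector, and let $f:\PP\to R$ be equivariant. Then $0$ is a convex combination of $f(X_1),\ldots,f(X_h)$ for some chain $X_1\subseteq\cdots\subseteq X_h$ in $\PP$.
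\end{itemize}
\end{lemma}

\begin{proof}
View the nonzero sign vectors as the simplices of the $n$-fold join of $\Z_p$. Let $\Sigma$ be the subcomplex of those $X$ such that $x_{2i}\in\{x_{2i-1},\omega x_{2i-1}\}$ whenever $x_{2i-1}$ and $x_{2i}$ are both nonzero. It is the join of $\lfloor n/2\rfloor$ cycles of length $2p$ and, if $n$ is odd, of a set of $p$ points. So $\Sigma$ is an $(n-2)$-connected free $\Z_p$-complex.

Put $\alpha=n-1-D$. Call a word $(y_0,\ldots,y_\alpha)$ {\it winding} if $g_{2i-1}+g_{2i}\geq p$ for all $1\leq i\leq\alpha/2$ and, when $\alpha$ is odd, $g_\alpha\neq0$. Let $\PP$ consist of the $X\in\Sigma$ whose word has a winding subsequence of length $\alpha+1$. All steps of a winding word are nonzero, which gives (a). Property (b) is immediate.

For (c), fix the set $I$ of the $n-D$ positions of a winding subsequence, and fix the $D$ entries outside $I$. This can be done in at most $\binom nD(p+1)^D$ ways. Each pair of steps $(g_{2i-1},g_{2i})$ involves three successive elements of $I$. Suppose that these are consecutive integers. Then two of them have the form $2j-1,2j$, and the step between these two is $0$ or $1$. The inequality $g_{2i-1}+g_{2i}\geq p$ forces that step to be $1$ and the other to be $p-1$. So the pair is determined by $I$. Every other pair skips a position outside $I$, and different pairs skip different positions, so there are at most $D$ other pairs. Counting also the first letter and the possible unpaired last step, at most $p^{2D+2}$ choices remain.

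For (d), let $B=\Sigma\setminus\PP$, which is an invariant subcomplex. Order the vertices of each simplex of $\Sigma$ by position. Sending a simplex to its word then defines an equivariant map $\Sigma\to E\Z_p$. By the formula for the cup product, $w_\alpha$ is nonzero only on winding words. Hence $w_\alpha(B)=0$.

Suppose that (d) fails. Then $f$ extends affinely to an equivariant map without zeros on the order complex $\Delta$ of $\PP$. This gives an equivariant map from $\Delta$ to a free $\Z_p$-sphere of dimension $D-1$, so $w_D(\Delta)=0$.

In the barycentric subdivision of $\Sigma$, the complexes $B$ and $\Delta$ are the full subcomplexes on complementary sets of vertices. The complement of either one deformation retracts equivariantly onto the other. Thus $\Sigma/\Z_p$ is covered by two open sets, with $w_\alpha$ vanishing on one and $w_D$ on the other. It follows that $w_{n-1}(\Sigma)=w_\alpha(\Sigma)w_D(\Sigma)=0$, contrary to Lemma~\ref{lem:A}.
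\end{proof}

Let $\Pi_C$ be the set of probability vectors in $\R^C$. If the vertex set of a hypergraph $\UU$ is a set of integers, we write $\alt_r(\UU)$ for $\alt_r(\UU,\sigma,1)$ with $\sigma$ increasing. We can now state the main lemma. Its reduction to the prime case adapts those of~\cite{Kr,AH15,AH}.

\begin{lemma}\label{lem:main}
Let $\UU$ be a hypergraph on $[n]$, and let $r\geq2$ and $C\geq1$ be integers with $n-\alt_r(\UU)>(r-1)C$. There is a set $\TT$ of at most $(r^8n/C)^{(r-1)C}$ $r$-tuples of pairwise disjoint edges of $\UU$ with the following property. For every map $\nu:E(\UU)\to\Pi_C$, there are $\mu\in\Pi_C$ and a random element $(N_1,\ldots,N_r)$ of $\TT$ such that
\[
\EE\prod_{j=1}^r\nu_i(N_j)\geq\mu_i^r\qquad\text{for every } i\in[C].
\]
\end{lemma}

\begin{proof}
First let $r=p$ be prime, and take $\PP$ from Lemma~\ref{lem:BU} with $D=(p-1)C$. Since $\binom nD\leq(en/D)^D$ and $e(p+1)/(p-1)\leq p^4$, we have $|\PP|\leq(p^8n/C)^D$. For every $N\subseteq[n]$ that contains an edge, fix an edge $e(N)\subseteq N$. Let $\TT$ consist of the tuples $(e(X^1),\ldots,e(X^p))$, where $X\in\PP$ and every part of $X$ contains an edge.

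Given $\nu$, put $\bar\nu(N)=\nu(e(N))$ if $N$ contains an edge, and $\bar\nu(N)=0$ otherwise. Let $R$ be the space of $p$-tuples of vectors of $\R^C$ with sum zero, on which $\Z_p$ acts by cyclic shifts. Let $f(X)$ be the orthogonal projection of $(\bar\nu(X^1),\ldots,\bar\nu(X^p))$ to $R$. By (d), there are a chain $X_1\subseteq\cdots\subseteq X_h$ in $\PP$ and positive weights $\lambda_l$ such that
\[
z=\sum_{l=1}^h\lambda_l\,\bar\nu(X_l^j)
\]
does not depend on $j$. By (a), some part of $X_1$ contains an edge, so the sum $\theta$ of the coordinates of $z$ is positive. For each $j$, the indices $l$ for which $X_l^j$ contains an edge have total weight $\theta$. Choose one such index $l(j)$ with probability $\lambda_{l(j)}/\theta$, independently for different $j$. The sign vector $Y$ with parts $Y^j=X^j_{l(j)}$ lies between $X_1$ and $X_h$, so it is in $\PP$ by (b). With $N_j=e(Y^j)$ and $\mu=z/\theta$, independence gives $\EE\prod_j\nu_i(N_j)=\mu_i^p$.

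Now let $r=ps$ with $p$ prime and $s\geq2$, and use induction on $r$. Let $\UU'$ be the hypergraph on $[n]$ whose edges are the nonempty sets $M$ with $|M|-\alt_s(\UU[M])>(s-1)C$. We claim that $n-\alt_p(\UU')>(p-1)C$.

Suppose that no part of $X\in(\Z_p\cup\{0\})^n$ contains an edge of $\UU'$. Then each $X^j$ carries a sign vector over $\Z_s$ whose word is alternating and has length at least $|X^j|-(s-1)C$, and whose parts contain no edge of $\UU$. Write these $p$ vectors in disjoint alphabets and combine them into one sign vector over $\Z_r$. Its word is alternating, and its parts contain no edge of $\UU$. Therefore
\[
\alt(X)-p(s-1)C\leq\alt_r(\UU)<n-(r-1)C.
\]
So $\alt(X)<n-(p-1)C$, which proves the claim.

Let $\TT'$ be the set given by the prime case for $\UU'$. For $M\in E(\UU')$, let $\TT_M$ be the set given by induction for $\UU[M]$ and $s$. Form $\TT$ by choosing $(M_1,\ldots,M_p)\in\TT'$ and concatenating one tuple from each $\TT_{M_j}$. Since $(p-1)+p(s-1)=r-1$, the bound on $|\TT|$ holds.

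Given $\nu$, induction provides a vector $\mu(M)\in\Pi_C$ and a distribution on $\TT_M$ for each $M\in E(\UU')$. Apply the prime case to the map $M\mapsto\mu(M)$ to obtain $\mu$ and a random $(M_1,\ldots,M_p)\in\TT'$. Then sample independently from the $\TT_{M_j}$. By Jensen's inequality,
\[
\EE\prod_{j=1}^r\nu_i(N_j)\geq\EE\prod_{j=1}^p\mu_i(M_j)^s\geq\Big(\EE\prod_{j=1}^p\mu_i(M_j)\Big)^s\geq\mu_i^r.\qedhere
\]
\end{proof}

\subsection{\bf Random Hypergraphs}
We often use that $1-\rho\geq e^{-2\rho}$ for $\rho\leq1/2$. The first lemma is the usual greedy bound (see~\cite{KS} for sharper results). We include a proof because we need it uniformly in all parameters.

\begin{lemma}\label{lem:greedy}
For every $r\geq2$ there is an $\eta>0$ such that the following holds. If $C\geq2$, $\rho\leq1/2$ and $\rho(N/C)^{r-1}\leq\eta\ln C$, then the random $r$-uniform hypergraph on $N$ vertices with edge probability $\rho$ is $C$-colorable with probability at least $1-1/C$.
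\end{lemma}

\begin{proof}
On $N$ vertices, the expected number of Berge cycles of length $j\geq2$ is at most $(\rho N^{r-1})^j$, and a hypergraph without cycles is $2$-colorable. So the probability of not being $2$-colorable is at most $2\rho N^{r-1}$. For any fixed $C_0$, this settles all $C\leq C_0$ if $\eta$ is small enough.

Let $C>C_0$, where $C_0$ is large in terms of $r$, and let $\eta\leq4^{-r}$. We keep $C-2$ independent classes, and call a class {\it open} if it has fewer than $4N/C$ vertices. Process the vertices in turn. Add each to an open class that stays independent, if there is one, and otherwise put it in a set $S$. At least $C/2$ classes are always open. Each accepts the current vertex with probability at least $\exp(-2\rho(4N/C)^{r-1})\geq C^{-1/2}$, independently of the others. Hence $\EE|S|\leq Ne^{-\sqrt C/2}$. No $r$-subset of $S$ has been examined. So the two remaining colors fail to color $S$ with probability at most
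\[
2\rho\,\EE|S|^{r-1}\leq2\rho N^{r-1}e^{-\sqrt C/2}\leq 2C^{r-1}(\ln C)e^{-\sqrt C/2}\leq 1/C.\qedhere
\]
\end{proof}

For the next two lemmas, fix $r$ and $k\geq2$, and put $a=k-1$. For a family $\cA$ of $k$-sets, let $M(\cA)$ be the number of sets of $r$ pairwise disjoint members of $\cA$. The {\it degree} of a point is the number of members that contain it.

\begin{lemma}\label{lem:removal}
Let $\cA\subseteq\binom Wk$, where $|W|=m\geq r$. Let $S$ consist of $r-1$ points of largest degree, and suppose that exactly $\ell$ members of $\cA$ avoid $S$. If $\ell\geq4r^2k^2m^{k-2}$, then $M(\cA)\geq\frac1{r!}\big(\frac{\ell}{4rk}\big)^r$.
\end{lemma}

\begin{proof}
Suppose that some $r$ points have degree at least $\ell/(2rk)$. For each in turn, choose a member that contains it and avoids the other $r-1$ points and the members already chosen. There are at least $\ell/(2rk)-rkm^{k-2}\geq\ell/(4rk)$ options each time. Otherwise, every point outside $S$ has degree less than $\ell/(2rk)$. Then we can choose $r$ disjoint members avoiding $S$ with at least $\ell/2$ options each time.
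\end{proof}

\begin{lemma}\label{lem:union}
A.s. $\KG^r_{n,k}(\rho)$ has the following property. Let $W\subseteq[n]$ with $|W|=m\geq r$. Let $\cB_1,\ldots,\cB_j\subseteq\binom Wk$ be pairwise disjoint independent sets, where $1\leq j\leq m$, and let $T_1,\ldots,T_j\in\binom W{r-1}$. If $x=\sum_i|\{e\in\cB_i:e\cap T_i=\varnothing\}|$, then
\[
\rho\sum_{i=1}^jM(\cB_i)\leq(r+k+4)\,(m\ln n+jm^a+x\ln m).
\]
\end{lemma}

\begin{proof}
Fix $(m,j,x)$. There are at most $n^{rm}$ choices for $W$ and the $T_i$. There are at most $2^{rjm^a}$ choices for the members of the $\cB_i$ that meet $T_i$. There are at most $m^{(k+1)x}$ choices for the other members together with their indices. For a given choice, all the $\cB_i$ are independent with probability at most $\exp(-\rho\sum_iM(\cB_i))$. So some choice violates the inequality with probability at most $n^{-(k+4)}$. Finally, there are at most $n^{k+3}$ triples $(m,j,x)$.
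\end{proof}

\section{Proofs of Main Results}\label{proofs}

\noindent{\bf Proof of Theorem~\ref{thm:det}.}
Identify $V(\HH)$ with $[n]$ by a bijection that attains $\alt_r(\HH,q)$. Let $\UU$ be the hypergraph on $[n]$ whose edges are the sets containing at least $q$ edges of $\HH$. Then $\alt_r(\UU)=\alt_r(\HH,q)$. For $N\in E(\UU)$, fix a set $U(N)$ of $q$ edges of $\HH[N]$. Each tuple $(N_1,\ldots,N_r)$ in the set $\TT$ of Lemma~\ref{lem:main} gives a copy of $K^r_{q,\ldots,q}$ with parts $U(N_1),\ldots,U(N_r)$.

Given a $C$-coloring, let $\nu_i(N)$ be the proportion of $U(N)$ that has color $i$. The above copy has exactly $q^r\sum_i\prod_j\nu_i(N_j)$ monochromatic edges. For the random tuple of Lemma~\ref{lem:main}, the expectation of this number is at least $q^r\sum_i\mu_i^r\geq q^r/C^{r-1}$.\hfill$\square$\\

\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Let $C$ be the largest integer smaller than the right side of~\eqref{eq:goal}. If $C\leq0$, then \eqref{eq:goal} holds trivially. Otherwise $1\leq C\leq d-1$, and Theorem~\ref{thm:det} applies.

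Suppose that $\KG^r(\HH)(\rho)$ is $C$-colorable. Then some copy in the family of Theorem~\ref{thm:det} has a $C$-coloring of its $rq$ vertices with at least $q^r/C^{r-1}$ monochromatic edges, all of which are absent from $\KG^r(\HH)(\rho)$. This has probability at most
\[
(r^8n/C)^{(r-1)C}\,C^{rq}\exp(-\rho q^r/C^{r-1}).
\]
Each factor increases with $C$ on $[1,n]$, and at $C=d-1$ the product equals~\eqref{eq:prob}.

Now let $t\geq8(\tau_1+\tau_2)$. Since $8^{r-1}\geq4r$, we have $rt\ln(d-1)\leq\rho t^r/4$. Since $2n/d\geq2$, we also have
\[
(r-1)\ln\frac{r^8n}{d-1}\leq(r-1)(8\log_2r+1)\ln\frac{2n}d\leq\frac{8^r}4\ln\frac{2n}d\leq\frac{\rho t^r}4.
\]
So \eqref{eq:prob} is at most $\exp(-(d-1)\rho t^r/2)\leq(2n/d)^{-(d-1)}\leq1/n$.\hfill$\square$\\

\noindent{\bf Proof of Theorem~\ref{thm:opt}.}
Put $C=d-1\geq2$. We construct $\HH$ on $[n]$ such that $n-\alt_r(\HH,q)>(r-1)C$ and $\KG^r(\HH)(\rho)$ is $C$-colorable with probability at least $1/2$.

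\smallskip\noindent{\it Case 1: $t\leq2\varepsilon\tau_1$.} Put $N=r(q-1)+(r-1)C+1\leq2rq$, and let the edges of $\HH$ be the singletons of $[N]$. Then $\alt_r(\HH,q)\leq r(q-1)+n-N<n-(r-1)C$. Moreover, $\KG^r(\HH)(\rho)$ is the random $r$-uniform hypergraph on $N$ vertices, and
\[
\rho(N/C)^{r-1}\leq(4r\varepsilon)^{r-1}\ln d\leq2(4r\varepsilon)^{r-1}\ln C.
\]
For small $\varepsilon$, Lemma~\ref{lem:greedy} applies.

\smallskip\noindent{\it Case 2: $t>2\varepsilon\tau_1$.} Then $r=2$, $\tau_2>\tau_1$ and $1\leq t\leq2\varepsilon\tau_2$. Put $x=2n/d$. We have $\ln x=\rho\tau_2^2>\tau_2\ln d$, so $x\geq d^{1/(2\varepsilon)}$. Let
\[
b=\lfloor C/2\rfloor,\qquad m=\lceil6q/b\rceil,\qquad k=\lfloor n/(4C)\rfloor.
\]
Then $2m+2\leq40t$ and $2k+1\geq x/6$.

Take $b$ disjoint intervals of $[n]$, called {\it blocks}. Each consists of a {\it core} of $2k+1$ points followed by a {\it tail} of $2m+2$ points. The edges in a block are the sets $A\cup\{y\}$, where $A$ is a $k$-subset of the core with no two consecutive points and $y$ is in the tail. If $C$ is odd, take one more interval, the {\it star}, consisting of a point $z$ followed by $2q$ points $y$, with all the edges $\{z,y\}$. Altogether this uses at most $n/4+24q\leq n$ points. The other points lie in no edge.

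The {\it defect} of a sign vector on an interval is the length of the interval minus the value of $\alt$ on it. Suppose that $\alt(X)\geq n-C$. Then the defects of $X$ on disjoint intervals sum to at most $C$. We show that some part of $X$ contains $q$ edges.

If there is a star and its defect is $0$, then the part containing $z$ contains $q$ edges. Otherwise the defects of the blocks sum to at most $2b$, so at least $b/3$ blocks have defect at most $2$. In such a block the core has an alternating subsequence of length $2k-1$. Hence one part of $X$ contains $k$ points of the core with no two consecutive. That part also contains $m$ points of the tail, and thus $m$ edges. So one of the two parts contains at least $bm/6\geq q$ edges. This proves that $n-\alt_2(\HH,q)>C$.

Let $G$ be the disjointness graph of the $k$-subsets of $[2k+1]$ with no two consecutive points. The sets that do not contain both $1$ and $2k+1$ induce a cycle of length $2k+1$. Every other set can be adjacent only to $\{2,4,\ldots,2k\}$. So deleting any edge of the cycle makes $G$ bipartite.

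Fix a block and an edge $AA'$ of the cycle. The probability that no $A\cup\{y\}$ is joined to any $A'\cup\{y'\}$ in the random graph is at least $\exp(-3200\rho t^2)$, which is at least $x^{-1/2}$ for small $\varepsilon$. These events are independent for different edges of the cycle. If one of them occurs, then two colors suffice for the block. So the probability that some block needs more than two colors is at most $d\exp(-\sqrt x/6)$. Since $x\geq d^{1/(2\varepsilon)}$, this is at most $1/2$ for small $\varepsilon$. The star needs only one color, so $C$ colors suffice in total.\hfill$\square$\\

\noindent{\bf Proof of Theorem~\ref{thm:kneser}.}
Write $a=k-1$ and $\chi=\chi(\KG^r_{n,k}(\rho))$. Let $L_1$ and $L_2$ be the first and second terms of $L$. Note that $L_1\to\infty$. Throughout, $n$ is large.

\smallskip\noindent{\bf Lower bound on $\chi$.} The idea of discarding colors together with the centers of their stars is taken from the treatment of graphs in~\cite{KK}. Here we discard most colors at once, and we allow a few sets to keep a discarded color.

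Choose $\delta>0$ small in terms of $r$ and $k$, then $A$ large, and then $K$ large. Implicit constants may depend on $r$, $k$ and $\delta$, but not on $A$ or $K$. Put $s=KL$. For every $m\geq s$,
\begin{equation}\label{eq:scale}
\rho m^{ra}\geq A\ln n\qquad\text{and}\qquad\rho m^{(r-1)a}\geq A\ln(m/\rho).
\end{equation}
The first inequality is clear. For the second, $y=\rho m^{(r-1)a}$ satisfies $y\geq K\ln(1/\rho)\geq K\ln 2$, and so $\ln(m/\rho)\leq\ln y+2\ln(1/\rho)\leq y/A$.

Assume that the property in Lemma~\ref{lem:union} holds and that there is a proper coloring with at most $(n-s)/(r-1)$ colors. We derive a contradiction, which shows that a.s. $n-(r-1)\chi<KL$.

A {\it state} is a pair $(W,\Gamma)$, where $W\subseteq[n]$ and $\Gamma$ is a set of colors with $(r-1)|\Gamma|\leq|W|-s$. In particular $|W|\geq s$. A $k$-subset of $W$ is {\it exceptional} if its color is not in $\Gamma$.

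\smallskip\noindent{\it Claim. There is a constant $K_1=K_1(r,k,\delta)\geq1$ with the following property. Let $(W,\Gamma)$ be a state with $|W|=m$ and at most $\delta m^k$ exceptional sets. Then there is a state $(W',\Gamma')$ with $W'\subseteq W$, $\Gamma'\subseteq\Gamma$ and $|W'|\leq m/4$, such that the number $x$ of $k$-subsets of $W'$ with color in $\Gamma\setminus\Gamma'$ satisfies
\begin{equation}\label{eq:x}
x\leq K_1\frac{m\ln n}{\rho m^{(r-1)a}}+K_1\frac{m^k}{\rho m^{(r-1)a}}.
\end{equation}
The second term can be omitted if $m>K_1/\rho$.}

\smallskip
For $c\in\Gamma$, let $\cA_c$ be the family of $k$-subsets of $W$ with color $c$. Let $S_c$ consist of $r-1$ points of $W$ of largest degree in $\cA_c$, and let $\ell_c$ be the number of members of $\cA_c$ that avoid $S_c$. Lemma~\ref{lem:union} and~\eqref{eq:scale} give
\[
\sum_{c\in\Gamma}M(\cA_c)=O\left(\frac{m\ln n+m^k\ln m}\rho\right)=O\left(\frac{m^{ra+1}}A\right).
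\]
By Lemma~\ref{lem:removal}, H\"older's inequality and $|\Gamma|\leq m$,
\[
\sum_{c\in\Gamma}\ell_c=O(A^{-1/r}m^k+m^{k-1}),\qquad\text{so}\qquad\sum_{c\in\Gamma}\ell_c\leq\delta m^k.
\]

Let $T_c$ be the set of points of $S_c$ with degree at least $\delta m^a$ in $\cA_c$, and put $Z=W\setminus\bigcup_{c\in\Gamma}T_c$. A $k$-subset of $Z$ is exceptional, or has a color $c\in\Gamma$ and avoids $S_c$, or has a color $c\in\Gamma$ and meets $S_c\setminus T_c$. There are at most $\delta m^k$ sets of each kind. Hence $\binom{|Z|}k\leq3\delta m^k$, and our choice of $\delta$ gives $|Z|\leq m/(4r)$.

Let $\Gamma'=\{c\in\Gamma:|T_c|<r-1\}$, and obtain $W'$ from $W$ by deleting $T_c$ for every $c\in\Gamma\setminus\Gamma'$. At most $r-1$ points are deleted for each discarded color, so $(W',\Gamma')$ is a state. Moreover,
\[
|\Gamma'|\leq(r-1)|\Gamma|-\sum_{c\in\Gamma}|T_c|\leq m-(m-|Z|)=|Z|.
\]
Therefore $|W'|\leq|Z|+(r-2)|\Gamma'|\leq m/4$.

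It remains to bound $x$. Let $j\leq\min\{x,m\}$ be the number of colors that occur on the $x$ sets. For each such color $c$, let $\cB_c$ consist of the members of $\cA_c$ that meet $T_c$ or lie in $W'$. Any member of $\cB_c$ in $W'$ extends to $r$ pairwise disjoint members of $\cB_c$ by choosing one member through each point of $T_c$. There are at least $\delta m^a-rkm^{k-2}\geq\delta m^a/2$ options for each choice, and the resulting sets of $r$ members are all different. By Lemma~\ref{lem:union},
\[
\rho x(\delta m^a/2)^{r-1}=O(m\ln n+jm^a+x\ln m).
\]
By~\eqref{eq:scale}, the term $x\ln m$ can be absorbed into the left side. Then $j\leq m$ gives~\eqref{eq:x}. If $m>K_1/\rho$, then $\rho m^{(r-1)a}\geq K_1m^a$, because $r\geq3$. Since $j\leq x$, the term $jm^a$ can then be absorbed too, provided $K_1$ is large. This proves the claim.

\smallskip
Start with $W=[n]$ and all the colors, and apply the claim repeatedly. At any stage, the number of exceptional sets is at most the sum of the bounds~\eqref{eq:x} over the earlier stages. The values of $m$ are at least $s$ and shrink by a factor of at least $4$ each time.

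Since $(r-1)a\geq2$, the first terms sum to $O(s^k\ln n/(\rho s^{ra}))$, which is $O(s^k/A)$. Since $(r-1)a\geq k$, each second term is at most $K_1s^k/(\rho s^{(r-1)a})\leq K_1s^k/(A\ln(1/\rho))$. Only $O(\ln(1/\rho))$ stages have $m\leq K_1/\rho$, so the second terms also sum to $O(s^k/A)$. Thus there are never more than $\delta s^k$ exceptional sets, and the claim can be applied forever. This is impossible, since $|W|\geq s$ in every state.

\smallskip\noindent{\bf Upper bound on $\chi$.} Suppose that $\binom Wk$ can be properly colored with $C$ colors. Split $[n]\setminus W$ into groups of at most $r-1$ points, and use one new color for the sets meeting each group. This shows that
\begin{equation}\label{eq:gain}
n-(r-1)\chi\geq|W|-(r-1)(C+1).
\end{equation}
Let $\varepsilon>0$ be small in terms of $r$ and $k$.

Suppose first that $L_2\geq L_1$. Fix $W$ of size $m=\lfloor\varepsilon\min\{n,L_2\}\rfloor$, and put $C=\lfloor m/r\rfloor$ and $N=\binom mk$. Then $N/C\leq2rm^a$. The function $y^{(r-1)a}/\ln y$ is increasing for $y\geq e$, so
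\[
\frac{\rho m^{(r-1)a}}{\ln m}\leq\frac{\varepsilon^{(r-1)a}\ln(1/\rho)}{\ln(\varepsilon L_2)}\leq2(r-1)a\,\varepsilon^{(r-1)a}.
\]
Hence $\rho(N/C)^{r-1}\leq\eta\ln C$. The random hypergraph induced on $\binom Wk$ can be viewed as a subhypergraph of the one in Lemma~\ref{lem:greedy}, so it is a.s. $C$-colorable. Now~\eqref{eq:gain} gives $n-(r-1)\chi\geq m/r-r$.

Suppose next that $L_1>L_2$. For $\rho=1/2$ the required bound is in Theorem~\ref{thm:B}, and we give a short proof for all $\rho$. In this case $1/\rho=O((\ln n)^{r-1})$, so $C=\lfloor\varepsilon L_1\rfloor$ is at most a power of $\ln n$. Fix $C$ pools, each consisting of at least $n^{2/3}$ $r$-subsets of $[n]$, with all these subsets pairwise disjoint.

Start with $W=\varnothing$. At step $i\in[C]$, look for a set $B$ in pool $i$ such that the $k$-subsets of $W\cup B$ that meet $B$ form an independent set. Give them color $i$ and add $B$ to $W$. Among $r$ pairwise disjoint sets of this kind, each contains exactly one point of $B$. So at most $(rC)^{ra}$ edges have to be absent, and $B$ is suitable with probability at least $\exp(-2\rho(rC)^{ra})\geq n^{-1/3}$. These edges have not been examined before, and they are different for different $B$. Hence some step fails with probability at most $C\exp(-n^{1/3})=o(1)$. At the end $|W|=rC$, and~\eqref{eq:gain} gives $n-(r-1)\chi\geq C-r$.\hfill$\square$

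\section{An Extension for Schrijver Graphs}\label{SG}

For $r=2$, Alishahi and Hajiabolhassan~\cite{AH} also use the parameter $\salt(\HH,q)$. It is defined like $\alt_2(\HH,q)$, except that only one of the two parts is required to contain fewer than $q$ edges. Our argument applies to it as well.

\begin{theorem}\label{thm:salt}
Let $r=2$ and let $\HH$ have at least one edge. Theorem~\ref{thm:main} remains true if \eqref{eq:goal} is replaced by
\[
\chi(\KG(\HH)(\rho))\geq\min\{n-\salt(\HH,q)+1,\,d\}.
\]
\end{theorem}

\begin{proof}
It suffices to prove the conclusion of Theorem~\ref{thm:det} when $1\leq C\leq n-\salt(\HH,q)$. Identify $V(\HH)$ with $[n]$ by a bijection that attains $\salt(\HH,q)$, and take $\PP$ from Lemma~\ref{lem:BU} with $p=2$ and $D=C-1$. Then $|\PP|\leq(2^8n/C)^C$, and both parts of every $X\in\PP$ contain at least $q$ edges. Define $U(N)$ and $\nu(N)$ as in the proof of Theorem~\ref{thm:det}. The antipodal map $f(X)=\nu(X^1)-\nu(X^2)$ takes values in the $(C-1)$-dimensional space of vectors with coordinate sum zero. So (d) gives a chain on which $\nu(X^1)$ and $\nu(X^2)$ have the same weighted average $\mu$. Choose the two parts independently from this chain, as in Lemma~\ref{lem:main}. We obtain $Y\in\PP$ such that the expected number of monochromatic edges between $U(Y^1)$ and $U(Y^2)$ is $q^2\sum_i\mu_i^2\geq q^2/C$.
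\end{proof}

A subset of $[n]$ is {\it stable} if it has no two cyclically consecutive points. The Schrijver graph $\SG_{n,k}$ is the subgraph of $\KG_{n,k}$ induced by the stable $k$-sets, and its chromatic number is $n-2k+2$~\cite{Sc}. For fixed $\rho$, Kupavskii~\cite{Ku18} proved that a.s. $\chi(\SG_{n,k}(\rho))\geq n-2k$ when $n-2k$ is at most a small multiple of $n^{2/3}(\ln n)^{-1/3}$. We extend this range to $n/\ln n$.

\begin{corollary}
If $2\leq n-2k\leq\rho k/(16\ln n)$, then $\chi(\SG_{n,k}(\rho))\geq n-2k$ with probability at least $1-1/n$.
\end{corollary}

\begin{proof}
Let $\HH$ be the hypergraph of stable $k$-sets, and put $q=k+1$ and $d=n-2k$. If $\alt(X)\geq2k+2$, then both parts of $X$ contain a stable $(k+1)$-set, and hence $q$ edges. So $\salt(\HH,q)\leq2k+1$. Since $t\geq16(\ln n)/\rho\geq8(\tau_1+\tau_2)$, Theorem~\ref{thm:salt} applies.
\end{proof}

\begin{thebibliography}{99}
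\bibitem{AH15} M. Alishahi and H. Hajiabolhassan, On the chromatic number of general Kneser hypergraphs, {\it J. Combin. Theory Ser. B} 115 (2015), 186--209.
\bibitem{AH} M. Alishahi and H. Hajiabolhassan, Chromatic number of random Kneser hypergraphs, arXiv:1607.07432.
\bibitem{Al} N. Alon, Splitting necklaces, {\it Adv. Math.} 63 (1987), 247--253.
\bibitem{AFL} N. Alon, P. Frankl and L. Lov\'asz, The chromatic number of Kneser hypergraphs, {\it Trans. Amer. Math. Soc.} 298 (1986), 359--370.
\bibitem{Do} V. L. Dol'nikov, A combinatorial inequality, {\it Sibirsk. Mat. Zh.} 29 (1988), 53--58.
\bibitem{Hat} A. Hatcher, {\it Algebraic Topology}, Cambridge University Press, 2002.
\bibitem{Ha} I. Haviv, The chromatic number of Kneser hypergraphs via consensus division, arXiv:2311.09016.
\bibitem{KK} S. Kiselev and A. Kupavskii, Sharp bounds for the chromatic number of random Kneser graphs, arXiv:1810.01161.
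\bibitem{KS} M. Krivelevich and B. Sudakov, The chromatic numbers of random hypergraphs, {\it Random Structures Algorithms} 12 (1998), 381--403.
\bibitem{Kr} I. K\v r\'\i\v z, Equivariant cohomology and lower bounds for chromatic numbers, {\it Trans. Amer. Math. Soc.} 333 (1992), 567--577; correction, 352 (2000), 1951--1952.
\bibitem{Ku16} A. Kupavskii, On random subgraphs of Kneser and Schrijver graphs, {\it J. Combin. Theory Ser. A} 141 (2016), 8--15.
\bibitem{Ku18} A. Kupavskii, Random Kneser graphs and hypergraphs, {\it Electron. J. Combin.} 25 (2018), P4.52.
\bibitem{Lo} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, {\it J. Combin. Theory Ser. A} 25 (1978), 319--324.
\bibitem{Sc} A. Schrijver, Vertex-critical subgraphs of Kneser graphs, {\it Nieuw Arch. Wisk.} 26 (1978), 454--461.
\end{thebibliography}

\end{document}
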